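\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\hhh}{\mathtt{h}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
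\newcommand{\kkk}{\mathtt{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\roo}{\varrho}
\newcommand{\ualpha}{\overline{\alpha}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\dimum}{\overline{dim}_M}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Stability of the dimension formula]{Stability and instability of the dimension formula for self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"aenm\"aki and Shmerkin conjectured that the Minkowski dimension of a self-affine set equals its singular value dimension for an open and dense set of affine iterated function systems. We disprove this in every dimension and find the exact range in which it fails. Among systems on $\R^d$, $d\ge2$, with norms less than $\frac12$, the conjecture is true where the singular value dimension is below $d/2$ or above $d$. Every value in between is attained in an open set of systems in which the dimension drops on a dense subset. In the orientation preserving planar case we determine, up to a nowhere dense set, all the systems near which the formula holds.
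\end{abstract}

\maketitle

\section{Introduction}

An \emph{affine iterated function system} on $\R^d$, or briefly a \emph{system}, is a tuple $\Phi=(f_1,\ldots,f_\kappa)$ of invertible affine contractions. Its \emph{self-affine set} is the nonempty compact set $E$ determined by
\[
E=\bigcup_{i=1}^\kappa f_i(E).
\]
Falconer \cite{Fa} associated to the linear parts of the maps a number $s$, the singular value (or affinity) dimension. He proved that, for almost all translation vectors, the Hausdorff and Minkowski dimensions of $E$ equal $\min\{d,s\}$. In the form due to Solomyak \cite{So}, this requires the norms of the linear parts to be less than $\frac12$.

A system given with finite precision cannot be told apart from its neighbors, so one would like the formula to hold on open sets of systems. Hueter and Lalley \cite{HL} found such open sets, with disjoint pieces $f_i(E)$. K\"aenm\"aki and Shmerkin \cite{KS} found, for the Minkowski dimension, planar ones in which the pieces may overlap but point in different directions. They conjectured that the formula for the Minkowski dimension holds on an open and dense set of systems; see the last remark in \cite[\S 6]{KS}. A version for the Hausdorff dimension is recorded as folklore in \cite{MS}.

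When the pieces are disjoint, the matter is now settled. The formula then holds as soon as the linear parts generate a Zariski dense group, by B\'ar\'any, Hochman and Rapaport \cite{BHR} for $d=2$, by Rapaport \cite{Ra} and Morris and Sert \cite{MSe} for $d=3$, and by Li, Pan and Zhang \cite{LPZ} for all $d$. Hochman and Rapaport \cite{HR} allow overlaps in the plane under exponential separation, and on the line it suffices that no two compositions of the maps coincide \cite{OAI,KK}. Neither of these last two conditions is open. Feng \cite{Fe} showed that the good translations in Falconer's theorem form a residual set, while Kenyon \cite{Ke} and Morris \cite{Mo} showed that the bad ones can be dense. In their examples, however, all the maps have the same linear part, so the examples lie in a nowhere dense set and are consistent with the conjecture.

We show that the conjecture is false in every dimension. For each $t$ with $d/2<t<d$ there is an open set of systems, with $s$ close to $t$, in which the Minkowski dimension is smaller than $s$ on a dense subset. The range is sharp: for $d\ge2$ and norms less than $\frac12$, we prove the conjecture, for the Hausdorff dimension as well, both when $s<d/2$ and when $s>d$ (Theorem \ref{thm:main}). In the second of these regions the pieces always overlap.

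In the plane we can say where the conjecture holds, and not only for which $s$. Consider orientation preserving systems with norms less than $\frac12$ and $s<2$. Outside a nowhere dense set, the formula holds near a system if and only if its pieces are separated by position and direction, or the pieces of the transposed system are separated by direction (Theorem \ref{thm:plane}). Thus the mechanism of \cite{KS}, suitably extended, is the only one that protects an overlapping planar system against a drop in dimension. An explicit counterexample to the conjecture, with three maps, is given in Example \ref{ex:three}.

Notation and the results that we quote are collected in \S\ref{sec:prelim}. The two theorems are stated in \S\ref{sec:stable}, and proved in \S\ref{sec:proof} and \S\ref{sec:plane}. Examples and open questions are in \S\ref{sec:examples}.

\section{Self-affine sets}\label{sec:prelim}

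Let $I=\{1,\ldots,\kappa\}$ with $\kappa\ge2$. We write $I^*$ for the set of finite words and $I^\infty$ for the set of infinite sequences $\iii=(i_1,i_2,\ldots)$. The first $n$ letters of $\iii$ form the word $\iii|_n$, the longest common prefix of $\iii$ and $\jjj$ is $\iii\wedge\jjj$, the left shift is $\sigma$, and $[u]$ is the cylinder of sequences beginning with $u\in I^*$. For a word $u$ we set $A_u=A_{u_1}\cdots A_{u_n}$, and similarly for other tuples of maps. The transpose of a matrix $A$ is $A^*$, and $\LL^d$ is Lebesgue measure.

Let $\FF=\FF_{d,\kappa}$ be the set of systems $\Phi=(A,a)$ consisting of maps $f_i(x)=A_ix+a_i$ with $A_i\in GL_d(\R)$ and $\|A_i\|<\frac12$. It is open in the space of all systems. The point
\[
\pi(\iii)=\pi_\Phi(\iii)=\sum_{n=1}^\infty A_{\iii|_{n-1}}a_{i_n}
\]
depends continuously on $(\Phi,\iii)$, and $E=\pi(I^\infty)$. A system is \emph{strongly separated} if the sets $f_i(E)$ are disjoint, that is, if $\pi$ is injective. This is an open condition. A system has an \emph{exact overlap} if $f_u=f_v$ for two different words of the same length.

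Let $\alpha_1\ge\cdots\ge\alpha_d$ denote the singular values of a matrix. Put $\fii^t=\alpha_1\cdots\alpha_{l-1}\alpha_l^{t-l+1}$ if $l-1\le t\le l\le d$, and $\fii^t=|\det|^{t/d}$ if $t\ge d$. The \emph{singular value dimension} $s=s(\Phi)$ is the zero of the strictly decreasing function
\[
P(t)=\lim_{n\to\infty}\tfrac1n\log\sum_{u\in I^n}\fii^t(A_u).
\]
We always have $\dimh E\le\dimum E\le\min\{d,s\}$, see \cite{Fa}. The number $s$ is continuous in $\Phi$ by \cite{FS}, and it decreases strictly when a map is removed from a system by \cite{BM}. Moreover, $s-d$ has the same sign as $\sum_i|\det A_i|-1$.

The following is the transversality lemma of \cite{Fa,So}.

\begin{lemma}\label{lem:trans}
Suppose that $\|A_i\|\le\ualpha<\frac12$ for all $i$, and that $i_1\ne j_1$. Then the linear map $Ta=\pi_{(A,a)}(\iii)-\pi_{(A,a)}(\jjj)$ has a right inverse whose norm is bounded in terms of $\ualpha$. Consequently,
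\[
\LL^{d\kappa}\{a:|a|\le R,\ Ta\in S\}\le C\LL^d(S)
\]
for all Borel sets $S$, where $C$ depends only on $\ualpha,R,d,\kappa$.
\end{lemma}

\begin{proof}
Given $x\in\R^d$, let $a_{i_1}=x$, $a_{j_1}=-x$, and let the other translations be zero. Then $|Ta-2x|\le2|x|\ualpha/(1-\ualpha)$, and $\ualpha/(1-\ualpha)<1$. This gives the right inverse. The singular values of $T$ are therefore bounded below, and the second claim follows from Fubini's theorem.
\end{proof}

Let $d\ge2$, and let $\ZZ\subset\FF$ be the set of systems for which $A_1,A_2$ generate a Zariski dense subgroup of $GL_d(\R)$. Since $|\det A_1|<1$, this is the same as Zariski density of the image in $PGL_d$. Hence $\ZZ$ is open and dense, see \cite[\S4]{BGGT}.

\begin{theorem}\label{thm:quotedsets}
Let $\Phi\in\ZZ$. Then $\dimh E=\min\{d,s\}$ in each of the following cases.
\begin{enumerate}
\item \cite[Theorem 1.1]{LPZ} The system is strongly separated.
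\item \cite[\S1]{HR} We have $d=2$, the maps have no common fixed point, and there is $c>0$ such that $\|f_u-f_v\|\ge c^n$ for all $n$ and all distinct $u,v\in I^n$. Here $\|\cdot\|$ is any norm on the space of affine maps.
\end{enumerate}
\end{theorem}

Fix a positive probability vector $p$, and equip $I^\infty$ with the measure $\PP=p^\N$. The law $\mu$ of $\pi$ is the \emph{self-affine measure}. For $\Phi\in\ZZ$ we use the following standard facts on random matrix products, see \cite{BL,BQ}. There are numbers $\log2\le\chi_1<\cdots<\chi_d$ with $\alpha_k(A_{\iii|_n})=e^{-n\chi_k+o(n)}$ almost surely. Their sum is
\[
\chi=-\sum_{i\in I}p_i\log|\det A_i|.
\]
Let $L(u)$ be the hyperplane spanned by the $d-1$ longest axes of the ellipsoid $A_u(B(0,1))$. Almost surely $L(\iii|_n)$ converges to a hyperplane $L(\iii)$, and $L(\iii)=A_{i_1}L(\sigma\iii)$. The law of $L$ has no atoms. It is the only stationary measure on the space of hyperplanes, and its images under $A_{\iii|_n}$ converge almost surely to the point mass at $L(\iii)$. Finally, for almost every $\iii$ there is a unique line $V(\iii)$ on which $A_{i_n}\cdots A_{i_1}$ has norm $e^{-n\chi_d+o(n)}$.

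We denote entropy by $H$ and mutual information by $\II$. For a random variable $Z$ on $I^\infty$ we put
\[
h(Z)=\II(i_1;Z)=H(i_1)-H(i_1\mid Z).
\]

\begin{theorem}\label{thm:quotedmeasures}
Let $\Phi\in\ZZ$, with no separation assumed.
\begin{enumerate}
\item \cite{BK,Fe} The measure $\mu$ is exact dimensional, and there are $\gamma_1,\ldots,\gamma_d\in[0,1]$ such that $\dim\mu=\sum_k\gamma_k$ and $h(\pi)=\sum_k\gamma_k\chi_k$.
\item \cite[Theorem 1.3]{LPZ}, \cite{Fe} For almost every $\iii$, the orthogonal projection of $\mu$ to $V(\iii)^\perp$ has exact dimension $\min\{d-1,\dim\mu\}$.
\end{enumerate}
\end{theorem}

\section{Stable and exceptional systems}\label{sec:stable}

This section contains the statements of our results, together with the device that produces all our exact overlaps.

\begin{definition}
A system is \emph{stable} if $\dimh E=\min\{d,s\}$ holds for every system in some neighborhood of it. A system is \emph{exceptional} if $\dimum E<\min\{d,s\}$.
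\end{definition}

Near a stable system the Minkowski dimension exists and is given by the same formula. For an exceptional system the formula fails for the Hausdorff dimension and for both Minkowski dimensions. The conjecture of \cite{KS} would imply that exceptional systems are nowhere dense.

\begin{proposition}\label{prop:closing}
Let $\Phi=(A,a)\in\FF$ with $s(\Phi)<d$, and suppose that $\pi(\iii)=\pi(\jjj)$ with $i_1\ne j_1$. Assume that there are tuples $A^{(n)}\to A$, and words $u_n,v_n$ beginning with $\iii|_n,\jjj|_n$ respectively, such that $A^{(n)}_{u_n}$ and $A^{(n)}_{v_n}$ commute. Then $\Phi$ is a limit of exceptional systems.
\end{proposition}

\begin{proof}
Define
\[
T_nb=\pi_{(A^{(n)},b)}(u_nv_n1^\infty)-\pi_{(A^{(n)},b)}(v_nu_n1^\infty).
\]
By continuity, $T_na\to\pi(\iii)-\pi(\jjj)=0$. Lemma \ref{lem:trans} gives $a^{(n)}\to a$ with $T_na^{(n)}=0$. In the system $(A^{(n)},a^{(n)})$, the maps $f_{u_nv_n}$ and $f_{v_nu_n}$ have the same linear part and agree at the fixed point of $f_1$. They are therefore equal, and this is an exact overlap.

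Let $m$ be the length of $u_nv_n$. The system $(f_w)_{w\in I^m}$ has the same self-affine set and the same singular value dimension as $(A^{(n)},a^{(n)})$. Removing one of the two equal maps preserves the set and strictly decreases the singular value dimension. Thus $\dimum E<s$ for $(A^{(n)},a^{(n)})$, and $s<d$ when $n$ is large.
\end{proof}

Our main result is the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Let $d\ge1$ and $d/2<t<d$. For all sufficiently large $\kappa$ there is an open set $\UU\subset\FF_{d,\kappa}$, containing a system with $s=t$, in which exceptional systems are dense.
\item Let $d\ge2$ and $\kappa\ge2$. Then stable systems form an open and dense subset of
\[
\{\Phi\in\FF_{d,\kappa}: s(\Phi)<d/2\ \text{ or }\ s(\Phi)>d\}.
\]
\end{enumerate}
\end{theorem}

Here is an outline of the proof. For (1) we take linear parts close to a multiple of the identity, with enough variety that any product of them can be steered back towards the scalar matrices by appending letters. Along a word of length $N$ steered in this way, a perturbation of size $1/N$ in one generator has an effect of size one, and can make the product exactly scalar. It then commutes with everything. An overlap which survives all perturbations can be built with about $r^{-d/2}$ maps of ratio $r$, and Proposition \ref{prop:closing} applies.

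When $s<d/2$, overlaps are removed by a small translation. When $s>d$, we consider the point $\pi$ together with the hyperplane $L$. For almost all translations $h(\pi,L)>\chi$. Unlike the equality $\dim\mu=d$, this strict inequality passes to all nearby systems by semicontinuity. It says that the flat cylinder sets through a typical point have many different directions, and a Kakeya estimate for hyperplanes then gives $\dim\mu=d$.

We turn to the plane. Let $\FF^+\subset\FF_{2,\kappa}$ consist of the systems with $\det A_i>0$ for all $i$, and put $B_i=A_i/\sqrt{\det A_i}$. The tuple $B\in SL_2(\R)^\kappa$, and also the system, is called \emph{dominated} if there are $c,\gamma>0$ with $\|B_u\|\ge ce^{\gamma|u|}$ for all $u\in I^*$. In that case the major axis of the ellipse $B_{\iii|_n}(B(0,1))$ converges to a line $F(\iii)=F_B(\iii)\in\RP$ for every $\iii$. Let $F^*$ be the corresponding map for the tuple $(B_1^*,\ldots,B_\kappa^*)$, which is also dominated.

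\begin{definition}
A system in $\FF^+$ is \emph{separated} if at least one of the following holds:
\begin{itemize}
\item[(S1)] it is strongly separated;
\item[(S2)] it is dominated, and $\iii\mapsto(\pi(\iii),F(\iii))$ is injective;
\item[(S3)] it is dominated, and $F^*$ is injective.
\end{itemize}
\end{definition}

The cone conditions in the definition of Kakeya type \cite{KS} imply that the system is dominated and that $F$ is injective. They are thus a special case of (S2).

\begin{theorem}\label{thm:plane}
Let $\kappa\ge2$, and let $\KK\subset\FF^+$ be the set of systems which are separated or have $s>2$. Then $\KK$ is open, stable systems are dense in $\KK$, and exceptional systems are dense in $\FF^+\setminus\overline\KK$.
\end{theorem}

\section{Proof of the main result}\label{sec:proof}

We begin with two lemmas for the first part of Theorem \ref{thm:main}. Put $\eta=1/20$ and $\Omega=\{g\in GL_d(\R):\|g-\id\|\le\eta\}$. Call a finite family of matrices \emph{correcting} if, whenever $\|g-\id\|\le3\eta$, it contains a matrix $B$ with $\|gB-\id\|<\eta$. By compactness, this is an open condition. We fix a correcting family $\XX$ by taking a fine net in $\{g^{-1}:\|g-\id\|\le3\eta\}$. Its elements satisfy $\|B-\id\|\le4\eta$.

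Glutsyuk \cite{Gl} created relations in nondiscrete free groups by exploiting the sensitivity of long words to their generators. The next lemma does this without using inverses.

\begin{lemma}\label{lem:scalar}
Let $B_1,\ldots,B_\kappa\in GL_d(\R)$. Suppose that $B_1\in\Omega$ and that $\{B_2,\ldots,B_\kappa\}$ is correcting. For every word $u$ there are a tuple $B'$ arbitrarily close to $B$ and a word $w$ beginning with $u$ such that $B'_w=\id$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of matrices $g$ such that $gB_v\in\Omega$ for some word $v$. It contains $\id$. A product of two elements of $\Omega$ is within $3\eta$ of $\id$, and so can be returned to $\Omega$ by appending a letter other than $1$. Hence $\Omega\Gamma\subset\Gamma$. Since $\Omega$ is a neighborhood of the identity, $\Gamma$ contains the connected group of matrices with positive determinant. In particular it contains $B_{uu}$. Choose $v$ with $g_0=B_{uuv}\in\Omega$, and then letters $k_1,k_2,\ldots\ne1$ such that
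\[
g_m=g_{m-1}B_1B_{k_m}\in\Omega\qquad(m\ge1).
\]

Let $N$ be large and $w=uuv\,1k_1\,1k_2\cdots1k_N$. Given a matrix $X$ with $\|X\|\le2\eta$, let $B'_1=(\id+X/N)B_1$ and $B'_i=B_i$ for $i\ne1$. Writing $Y_m=g_mXg_m^{-1}$, we have
\[
B'_w=(B'_{uuv}g_0^{-1})\,Q\,g_N,\qquad Q=(\id+Y_0/N)\cdots(\id+Y_{N-1}/N).
\]
The first factor tends to $\id$ as $N\to\infty$, uniformly in $X$. Since $\|Y_m-X\|\le2\eta\|X\|/(1-\eta)\le6\eta^2$, we have $\|Y_m\|\le3\eta$. Expanding the product gives
\[
\|Q-\id-X\|\le6\eta^2+(e^{3\eta}-1-3\eta)\le15\eta^2.
\]
It follows that $\|Q\|\le1+3\eta$ and $\|Qg_N-Q\|\le\eta+3\eta^2$. As $\eta+18\eta^2<2\eta$, we get $\|B'_w-\id-X\|\le2\eta$ for large $N$. Thus the continuous map $X\mapsto X+\id-B'_w$ sends the ball $\|X\|\le2\eta$ into itself. By Brouwer's theorem it has a fixed point, and there $B'_w=\id$.
\end{proof}

To make an overlap persistent we use a recurrent compact set, in the sense of Moreira and Yoccoz \cite{MY}. Stable intersections of Cantor sets in higher dimensions were constructed by Asaoka \cite{As} and by Nassiri and Zareh Bidaki \cite{NZ}. The latter authors also control the linear parts by a covering condition, and bring the sum of the two dimensions close to $d$.

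\begin{lemma}\label{lem:overlap}
Let $D$ be a matrix with $\|D\|\le1$ and $\|D^{-1}\|\le2$, and let $0<r<\frac14$. There is a system $\Psi$ of at most $C_dr^{-d/2}$ maps, whose linear parts run through $rD$ and $rDB$ with $B\in\XX$, such that no system near $\Psi$ is strongly separated.
\end{lemma}

\begin{proof}
Let $S_1$ be a $\sqrt r$-net in the closed unit ball, and $S_2$ an $(r/4)$-net in the closed ball of radius $2\sqrt r$, each with $O(r^{-d/2})$ points. The system $\Psi$ has maps of two kinds:
\[
f(x)=rDx+b\quad(b\in S_1),\qquad f'(x)=rDBx+b'\quad(B\in\XX,\ b'\in S_2).
\]
Let $K$ be the compact set of affine maps $\psi(x)=gx+y$ with $g\in\Omega$ and $|y|\le1$. For $\psi\in K$,
\[
f^{-1}\psi f'(x)=D^{-1}gDB\,x+r^{-1}D^{-1}(y-b+gb').
\]
Since $\|D^{-1}gD-\id\|\le2\eta$, we can choose $B$ so that the linear part is in the interior of $\Omega$. Choose $b$ with $|y-b|\le\sqrt r$, and then $b'$ with $|g^{-1}(y-b)+b'|\le r/4$. The translation part now has norm at most $(1+\eta)/2$. Hence for every $\psi\in K$ there are $f$ of the first kind and $f'$ of the second kind such that $f^{-1}\psi f'$ is in the interior of $K$.

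By compactness, all nearby systems have this property. Starting from the identity and iterating, we find for any such system sequences $\iii,\jjj$ with $i_1\ne j_1$ and
\begin{equation}\label{eq:recurrent}
f_{\iii|_n}^{-1}f_{\jjj|_n}\in K\qquad(n\ge1).
\end{equation}
Then $|f_{\jjj|_n}(0)-f_{\iii|_n}(0)|\le\|A_{\iii|_n}\|\to0$, so $\pi(\iii)=\pi(\jjj)$.
\end{proof}

A routine covering argument shows that such overlaps cannot occur below $d/2$.

\begin{lemma}\label{lem:small}
If $\|A_i\|<\frac12$ for all $i$ and $s<d/2$, then $(A,a)$ is strongly separated for almost every $a$.
\end{lemma}

\begin{proof}
Fix $s<t<d/2$ and let $l=\lceil t\rceil$. Restrict to $|a|\le R$, and let $B_0$ be a ball centered at the origin which contains $E-E$ for all such $a$. For small $\delta>0$, let $Z(\delta)$ be the set of words $u$ with $\alpha_l(A_u)\le\delta$ that have no proper prefix with this property. For these words $\alpha_l(A_u)$ is comparable to $\delta$, so $A_uB_0$ is covered by $C\fii^t(A_u)\delta^{-t}$ balls of radius $\delta$. If $(A,a)$ is not strongly separated, there are $u,v\in Z(\delta)$ with different first letters such that
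\[
\pi(u1^\infty)-\pi(v1^\infty)\in A_uB_0+A_vB_0.
\]
The set on the right has volume at most $C\fii^t(A_u)\fii^t(A_v)\delta^{d-2t}$. By Lemma \ref{lem:trans}, the set of such $a$ has measure at most
\[
C\delta^{d-2t}\Bigl(\sum_{u\in I^*}\fii^t(A_u)\Bigr)^2.
\]
The sum is finite because $P(t)<0$. Now let $\delta\downarrow0$.
\end{proof}

The next three statements deal with the case $s>d$. We assume $d\ge2$, and let $f_i$ act on pairs of a point and a hyperplane by $(x,L)\mapsto(f_i(x),A_iL)$.

\begin{lemma}\label{lem:entropy}
For a fixed $p$, the functions $h(\pi)\le h(\pi,L)$ are lower semicontinuous on $\ZZ$. If they are equal at $\Phi\in\ZZ$, then $L$ is almost surely a function of $\pi$. If they are not, then the conditional law of $L$ given $\pi$ almost surely has no atoms.
\end{lemma}

\begin{proof}
Let $Z$ be either $\pi$ or $(\pi,L)$, and let $\zeta$ be its law. Then $Z(\iii)=f_{i_1}Z(\sigma\iii)$, so $\zeta=\sum_ip_if_i\zeta$. If $\zeta'$ is any compactly supported probability measure satisfying this equation, then $f_{\iii|_n}\zeta'$ tends almost surely to the point mass at $Z(\iii)$, by the facts recalled in \S\ref{sec:prelim}. Integrating gives $\zeta'=\zeta$. This uniqueness implies that $\zeta$ depends weakly continuously on $\Phi\in\ZZ$. Now
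\begin{equation}\label{eq:furstenberg}
h(Z)=\sum_{i\in I}p_i\int\log\frac{df_i\zeta}{d\zeta}\,df_i\zeta
\end{equation}
is the Furstenberg entropy of $\zeta$. The first claim follows since relative entropy is weakly lower semicontinuous as a function of the pair of measures.

For a word $u$ we have $\PP([u]\mid Z)=p_u\,(df_u\zeta/d\zeta)(Z)$. Let $q_n^Z(\iii)$ denote the value of $\PP([\iii|_n]\mid Z)$ at $\iii$. The chain rule for Radon--Nikodym derivatives gives
\begin{equation}\label{eq:cocycle}
\log q_n^Z(\iii)=\sum_{k=0}^{n-1}\log q_1^Z(\sigma^k\iii).
\end{equation}
Integrating, we get $H(\iii|_n\mid Z)=nH(i_1\mid Z)$. If $h(\pi)=h(\pi,L)$, then $\II(\iii|_n;L\mid\pi)=0$ for all $n$, so $\iii$ and $L$ are conditionally independent given $\pi$. Being a function of $\iii$, the hyperplane $L$ is then a function of $\pi$.

If $h(\pi)<h(\pi,L)$, then \eqref{eq:cocycle} and the ergodic theorem show that $q_n^\pi/q_n^{(\pi,L)}\to0$ almost surely. Let $\nu_x$ be the conditional law of $L$ given $\pi=x$. Since $\PP([u]\mid\pi)$ is the average of $\PP([u]\mid\pi,L)$ with respect to $\nu_\pi$, we have $q_n^\pi\ge\nu_\pi(\{L\})\,q_n^{(\pi,L)}$. Hence $\nu_\pi(\{L\})=0$ almost surely.
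\end{proof}

\begin{lemma}\label{lem:typical}
Let $A$ be the tuple of linear parts of a system in $\ZZ$ with $\Delta=\sum_i|\det A_i|>1$, and let $p_i=|\det A_i|/\Delta$. Then $\chi=h(\pi)<h(\pi,L)$ for almost every $a$.
\end{lemma}

\begin{proof}
We use the usual proof of absolute continuity by transversality, as in \cite{JPS}, but apply it to parts of $\PP$. For a finite measure $m$ on $\R^d$, let $\|m\|_2$ be the $L^2$ norm of its density, or $\infty$ if there is no density. Convolving $m$ with normalized balls shows that
\[
\|m\|_2^2\le C\liminf_{\delta\downarrow0}\delta^{-d}(m\times m)\{(x,y):|x-y|\le\delta\}.
\]
For $\iii\ne\jjj$, Lemma \ref{lem:trans}, applied after removing the common prefix, gives
\[
\LL^{d\kappa}\{a:|a|\le R,\ |\pi(\iii)-\pi(\jjj)|\le\delta\}\le C\delta^d|\det A_{\iii\wedge\jjj}|^{-1}.
\]
By Fatou's lemma and Fubini's theorem, every Borel set $Q\subset I^\infty$ satisfies
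\begin{equation}\label{eq:L2}
\int_{|a|\le R}\|\pi(\PP|_Q)\|_2^2\,da\le C\iint_{Q\times Q}|\det A_{\iii\wedge\jjj}|^{-1}\,d\PP\,d\PP.
\end{equation}
For $Q=I^\infty$, the last integral is at most $\sum_up_u^2/|\det A_u|=\sum_{n\ge0}\Delta^{-n}<\infty$. Hence $\mu$ has a density $g\in L^2$ for almost every $a$. As $g$ has compact support, $g\log g$ is integrable. The density of $f_i\mu$ is $g_i=|\det A_i|^{-1}g\circ f_i^{-1}$, so \eqref{eq:furstenberg} gives
\[
h(\pi)=\sum_ip_i\int g_i\log g_i-\int g\log g=\chi.
\]

Let $\mathcal P_n$ be finite Borel partitions of the space of hyperplanes with diameters tending to zero, and put
\[
S_n(a)=\sum_{J\in\mathcal P_n}\|\pi(\PP|_{L^{-1}J})\|_2^2.
\]
The map $L$ does not depend on $a$, and $L(\iii)\ne L(\jjj)$ for $\PP\times\PP$-almost all pairs. By \eqref{eq:L2} and dominated convergence, $\int_{|a|\le R}S_n\,da\to0$. So $\liminf_nS_n(a)=0$ for almost every $a$. If $L$ were a function of $\pi$ for such an $a$, the measures in the sum would be the restrictions of $\mu$ to the sets of a partition, and $S_n(a)=\|\mu\|_2^2>0$ for all $n$. Lemma \ref{lem:entropy} therefore gives the strict inequality.
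\end{proof}

The following proposition is an entropy version of C\'ordoba's Kakeya estimate \cite{Co}, and plays the part that \cite[Proposition 3.2]{KS} has for sets of Kakeya type. In the plane, Hochman and Rapaport \cite{HR} proved the related fact that, in their setting, $\dim\mu<2$ forces $L$ to be a function of $\pi$.

\begin{proposition}\label{prop:kakeya}
Let $\Phi\in\ZZ$. If $\dim\mu\ge d-1$ and the conditional law of $L$ given $\pi$ almost surely has no atoms, then $\dim\mu=d$.
\end{proposition}

\begin{proof}
Fix $\chi_{d-1}<\theta_1<\theta_2<\chi_d$, and put $\theta=\theta_2-\theta_1$. For large $n$, let $R$ and $r$ be powers of $2$ comparable to $e^{-n\theta_1}$ and $e^{-n\theta_2}$. Let $Y\supset X$ be the dyadic cubes of sides $R$ and $r$ containing $\pi(\iii)$, and let $W=\iii|_n$. By exact dimensionality,
\begin{equation}\label{eq:k0}
H(X\mid Y)=n\theta\dim\mu+o(n).
\end{equation}

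We first show that, between these two scales, a cylinder set fills a hyperplane:
\begin{equation}\label{eq:k1}
H(X\mid Y,W)\ge(d-1)n\theta-o(n).
\end{equation}
The set $f_W(E)$ meets at most $C\prod_k\max\{1,\alpha_k(A_W)/R\}$ dyadic cubes of side $R$. Therefore
\begin{equation}\label{eq:k2}
H(Y\mid W)\le n\sum_{k<d}(\theta_1-\chi_k)+o(n).
\end{equation}
Write $H_r(m)$ for the entropy of a measure $m$ with respect to a grid of side $r$. The matrix $M=A_{i_n}\cdots A_{i_1}$ has the same law as $A_W$, so $H(X\mid W)$ is the expectation of $H_r(M\mu)$, up to a bounded error. Fix a typical $\iii$, and let $m$ be the projection of $\mu$ to $V^\perp$, where $V=V(\iii)$. Since $\|M|_V\|\le r$ for large $n$, we have $H_r(M\mu)=H_r(Mm)+O(1)$. The restriction of $M$ to $V^\perp$ is a contraction with Jacobian
\[
J\ge\frac{|\det M|}{\|M|_V\|}=\exp\Bigl(-n\sum_{k<d}\chi_k+o(n)\Bigr).
\]
The preimage in $V^\perp$ of a cube of side $r$ meets at most $C/J$ grid cubes of side $r$. Hence $H_r(Mm)\ge H_r(m)+\log J-O(1)$. By Theorem \ref{thm:quotedmeasures}(2), $H_r(m)=(d-1)n\theta_2+o(n)$. Fatou's lemma now gives
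\[
H(X\mid W)\ge n\sum_{k<d}(\theta_2-\chi_k)-o(n),
\]
and subtracting \eqref{eq:k2} proves \eqref{eq:k1}.

Next let $\iii,\iii'$ be two samples of $\PP$ which have the same cube $X$ and are conditionally independent given $X$. Put $W'=\iii'|_n$. We claim that
\begin{equation}\label{eq:k3}
H(X\mid Y,W,W')\le(d-2)n\theta+o(n).
\end{equation}
Let $\nu_x$ be the conditional law of $L$ given $\pi=x$. Martingale convergence, applied to continuous functions of $L$, shows that the law of $(L(\iii),L(\iii'))$ tends weakly to $\int\nu_x\times\nu_x\,d\mu(x)$ as $n\to\infty$. The law of $(L(W),L(W'))$ has the same limit, and by assumption this limit gives no mass to the diagonal. Given $\eps>0$, there is thus $\beta>0$ such that for large $n$, with probability at least $1-\eps$, the angle between $L(W)$ and $L(W')$ is at least $\beta$ and $\alpha_d(A_W),\alpha_d(A_{W'})\le r$. The cube $X$ meets both $f_W(E)$ and $f_{W'}(E)$. On the above event these sets lie in two slabs of thickness $Cr$ at an angle of at least $\beta$, which leaves at most $C_\beta(R/r)^{d-2}$ possibilities for $X$ inside $Y$. In any case there are at most $(R/r)^d$ possibilities. Since $\eps$ is arbitrary, \eqref{eq:k3} follows.

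As $X$ determines $Y$, conditional independence gives
\begin{align*}
\II(X;W,W'\mid Y)&=H(W,W'\mid Y)-2H(W\mid X)\\
&\le2H(W\mid Y)-2H(W\mid X)=2\,\II(X;W\mid Y).
\end{align*}
Rearranging and using \eqref{eq:k1} and \eqref{eq:k3}, we obtain
\[
H(X\mid Y)\ge2H(X\mid Y,W)-H(X\mid Y,W,W')\ge dn\theta-o(n).
\]
Comparison with \eqref{eq:k0} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Take the system of Lemma \ref{lem:overlap} with $D=\id$, numbered so that $f_1$ is of the first kind. Its linear parts have norms at most $2r$. Since $t>d/2$, we can fix $r$ so small that $\sum_i\|A_i\|^t<1$. Append any number $m\ge4^d$ of maps with linear part $\roo\,\id$. For small $\roo$ we still have $\sum_i\|A_i\|^t<1$, and so $s<t$. For $\roo=\frac14$ we have $s>d$. By continuity, some $\roo$ gives a system $\Phi_0\in\FF$ with $s(\Phi_0)=t$.

Let $\UU$ be a neighborhood of $\Phi_0$ in which $s<d$, no system is strongly separated, and the matrices $B_i=A_i/r$ satisfy the assumptions of Lemma \ref{lem:scalar}. Given $\Phi\in\UU$, choose $\iii,\jjj$ with $i_1\ne j_1$ and $\pi(\iii)=\pi(\jjj)$. By Lemma \ref{lem:scalar} there are tuples $A^{(n)}\to A$ and words $u_n$ beginning with $\iii|_n$ such that $A^{(n)}_{u_n}$ is a scalar matrix. Proposition \ref{prop:closing}, with $v_n=\jjj|_n$, shows that $\Phi$ is a limit of exceptional systems.

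(2) Stability is an open condition by definition. By Lemma \ref{lem:small}, the strongly separated systems in $\ZZ$ are dense in $\{s<d/2\}$. They form an open set, so they are stable by Theorem \ref{thm:quotedsets}(1).

By Lemma \ref{lem:typical}, every nonempty open subset of $\{s>d\}$ contains a system $\Phi_0\in\ZZ$ with $\chi=h(\pi)<h(\pi,L)$ for some $p$. Keep this $p$ fixed. Since $\chi$ is continuous, Lemma \ref{lem:entropy} shows that all systems near $\Phi_0$ satisfy
\[
h(\pi)>\chi-\log2\qquad\text{and}\qquad h(\pi,L)>\chi.
\]
For such a system, Theorem \ref{thm:quotedmeasures}(1) gives
\[
0\le(d-\dim\mu)\log2\le\sum_k(1-\gamma_k)\chi_k=\chi-h(\pi)<\log2.
\]
Hence $\dim\mu>d-1$ and $h(\pi)\le\chi<h(\pi,L)$. By Lemma \ref{lem:entropy} and Proposition \ref{prop:kakeya}, $\dim\mu=d$, and so $\dimh E=d$. Thus $\Phi_0$ is stable.
\end{proof}

\section{On the planar case}\label{sec:plane}

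In this section we prove Theorem \ref{thm:plane}. The difficulty lies in the dominated case, where no product of the matrices can be made scalar. We shall instead solve an equation $B_U=\pm B_{U'}$ in $SL_2(\R)$. It amounts to three conditions: the two products must have the same major axis, their transposes must have the same major axis, and their norms must agree. These are governed, respectively, by the beginnings, the ends and the middles of the two words.

By \cite[Theorem 2.2]{ABY}, a tuple $B\in SL_2(\R)^\kappa$ is dominated if and only if it has a \emph{multicone}. This is a nonempty finite union $M$ of open intervals with disjoint closures such that $\overline M\ne\RP$ and $B_i\overline M\subset M$ for all $i$. In particular, domination is an open condition.

\begin{lemma}\label{lem:analytic}
Near a dominated tuple, the limit defining $F_B(\iii)$ is uniform in $(B,\iii)$. It extends to a complex neighborhood of the tuple as a function which is continuous in $(B,\iii)$ and holomorphic in $B$. If $\iii\ne\jjj$, then $F_B(\iii)$ and $F_B(\jjj)$ do not agree on any nonempty open set of dominated tuples.
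\end{lemma}

\begin{proof}
Let $M$ be a finite union of round discs in the Riemann sphere with disjoint closures, and let $B\in SL_2(\C)^\kappa$ satisfy $B_i\overline M\subset M$ for all $i$. By the Schwarz lemma, the spherical derivative of $B_u$ on $\overline M$ is exponentially small in $|u|$, locally uniformly in $B$. A M\"obius map $g$ satisfies $|gx-gy|^2=|g'(x)||g'(y)||x-y|^2$ in the chordal metric, so $\diam B_u\overline M$ is exponentially small as well. Hence $B_{\iii|_n}\overline M$ shrinks to a point, which is continuous in $(B,\iii)$ and holomorphic in $B$. A matrix of large norm maps the complement of a small disc close to its major axis. The point is therefore the uniform limit of the major axes, and it does not depend on $M$. For a real dominated tuple, we apply this to the discs which are symmetric about $\RP$ and meet it in the components of a multicone.

For the last claim we move into the complex domain, in the spirit of Herman \cite{He}. Let $\mathcal S$ be the set of M\"obius maps which send the closed upper half-plane of the Riemann sphere into the open one. It is open. It is also connected, since it fibers over the space of image discs with fiber $PSL_2(\R)$, and its closure contains $PSL_2(\R)$. If $F_B(\iii)=F_B(\jjj)$ on a real open set, then this holds on a complex neighborhood of a real tuple. That neighborhood meets $\mathcal S^\kappa$, so the equality holds on all of $\mathcal S^\kappa$. But $\mathcal S^\kappa$ contains tuples whose closed image discs are disjoint, and for these $F_B$ is injective.
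\end{proof}

Write $\Lambda=\Lambda_B=F_B(I^\infty)$. Working near a given dominated tuple, we fix a positively oriented orthonormal basis whose second vector does not span a line of $\Lambda$, and identify lines with their slopes in this basis. We fix a second basis for $F^*$ in the same way. For $\iii\ne\jjj$ we then have the real analytic \emph{forward} and \emph{backward functions}
\[
G_{\iii,\jjj}(B)=F_B(\iii)-F_B(\jjj),\qquad G^*_{\iii,\jjj}(B)=F^*_B(\iii)-F^*_B(\jjj).
\]
None of them vanishes on an open set. Let $\NN$ be the set of dominated tuples for which $F_B$ or $F_B^*$ takes the same value at two different eventually periodic sequences. Locally, $\NN$ is a countable union of zero sets of forward and backward functions. It is therefore meager. A connected analytic submanifold which is not contained in $\NN$ meets it in a relatively meager set, and in a countable set if the submanifold is a curve.

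\begin{lemma}\label{lem:gaps}
Let $B\notin\NN$ be dominated.
\begin{enumerate}
\item There is a word $x$ such that $\Lambda$ accumulates at $F(x^\infty)$ from both sides.
\item Let $W$ be a set of tuples containing $B$. If $G_{\iii,\jjj}$ vanishes at $B$ but not on all of $W$, then there are pairs $(\iii',\jjj')$ arbitrarily close to $(\iii,\jjj)$ such that $G_{\iii',\jjj'}$ takes both signs on $W$. The same holds for backward functions.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the components of $\RP\setminus\Lambda$ gaps. A multicone $M$ contains the $\roo$-neighborhood of $\Lambda$ for some $\roo>0$. Let $T$ be the finite set of endpoints of gaps of length at least $\roo$. Suppose that $F(\kkk)$ is an endpoint of a gap $J$. The interval $B_{\kkk|_m}^{-1}J$ is disjoint from $\Lambda$ and has $F(\sigma^m\kkk)$ as an endpoint. For large $m$ it is not contained in $M$, because $\diam B_{\kkk|_m}M\to0$. Hence
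\begin{equation}\label{eq:gap}
F(\sigma^m\kkk)\in T\quad\text{for all large }m.
\end{equation}
In particular, $F(x^\infty)$ can be an endpoint of a gap only if it belongs to $T$. Since $B\notin\NN$, there are infinitely many points $F(x^\infty)$, and (1) follows.

By \eqref{eq:gap} we also have $F(\sigma^m\kkk)=F(\sigma^{m'}\kkk)$ for some $m<m'$. This point of $\Lambda$ is fixed by $B_w$, where $w=k_{m+1}\cdots k_{m'}$, so it equals $F(w^\infty)$. Thus every endpoint of a gap is the image of an eventually periodic sequence.

For (2), we may assume that $G_{\iii,\jjj}(B')>0$ for some $B'\in W$. Let $u=\iii|_n$ and $v=\jjj|_n$, with $n$ so large that $u\ne v$ and $G_{\iii',\jjj'}(B')>0$ for all $(\iii',\jjj')\in[u]\times[v]$. It suffices to find such a pair with $G_{\iii',\jjj'}(B)<0$. If there is none, then $F_B(\iii)=F_B(\jjj)$ is the minimum of $B_u\Lambda$ and the maximum of $B_v\Lambda$. Then $F_B(\sigma^n\iii)$ and $F_B(\sigma^n\jjj)$ are endpoints of gaps. So $F_B$ takes the same value at an eventually periodic sequence in $[u]$ and at one in $[v]$, contrary to $B\notin\NN$.
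\end{proof}

Forward and backward functions may have degenerate zeros. The next standard fact will take the place of transversality.

\begin{lemma}\label{lem:sign}
Let $G(z,t)$ be real analytic on an open subset of $\R^m\times\R$, and suppose that it takes both signs on a segment in this set along which $z$ is constant. Then near some zero of $G$ there are analytic coordinates $(z,t')$, with the same $z$, in which $G=(t')^q$ for an odd integer $q$.
\end{lemma}

\begin{proof}
For all $z$ in an open set, $G(z,\cdot)$ has a zero of odd order. The zeros of order $q$ lie in the set where $\partial_t^{q-1}G=0\ne\partial_t^qG$, which is a countable union of analytic graphs over balls. Hence there are an odd $q$ and one such graph $t=\tau(z)$ for which the functions $\partial_t^kG(z,\tau(z))$, $k<q$, vanish on a set of positive measure. They then vanish identically. Near the graph, $G=(t-\tau(z))^qG_1$ with $G_1$ analytic and nonzero, and we take $t'=(t-\tau(z))G_1^{1/q}$.
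\end{proof}

\begin{proposition}\label{prop:relation}
Let $\kappa\ge3$, and let $\VV$ be an open set of dominated tuples on which $F_B^*$ is never injective. Suppose that $B^0\in\VV\setminus\NN$ and that $F_{B^0}(\iii)=F_{B^0}(\jjj)$ with $\iii\ne\jjj$. Then for every $n_0$ there are $B\in\VV$ and words $U,U'$ beginning with $\iii|_{n_0},\jjj|_{n_0}$ such that $B_U=\pm B_{U'}$.
\end{proposition}

The main task is to make the zero set of a backward function cross that of a forward function. We build two families of forward zero sets which cross each other, so that a backward zero set cannot follow both. The crossing comes from the variation of a ratio of logarithms of multipliers, the quantity which appears as a modulus of stability in the work of Palis \cite{Pa}.

\begin{proof}
\emph{Step 1: coordinates.} For a nonempty word $w$, let $\lambda_w(B)>0$ be twice the logarithm of the spectral radius of $B_w$. Let $\ell_w$ be a real M\"obius coordinate on $\RP$, analytic in $B$ near $B^0$, in which $B_w$ acts as multiplication by $e^{-\lambda_w}$. It vanishes at $F(w^\infty)$. It is finite on $\Lambda$, since the repelling fixed point of $B_w$ lies outside the multicone.

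The functions $\lambda_1,\lambda_2,\lambda_3,\lambda_{12}$ have independent differentials at $B^0$. It is enough to check this for the corresponding traces, and the first three are clearly independent. Conjugating $B_2$ by $\exp(\eps X)$ preserves them, and changes $\tr B_1B_2$ at the rate $\tr(X(B_2B_1-B_1B_2))$. This is nonzero for some traceless $X$ unless $B_1$ and $B_2$ commute. They do not commute at $B^0$, since $F(2^\infty)\in\Lambda\setminus\{F(1^\infty)\}$ is not fixed by $B_1$.

Let $x$ be given by Lemma \ref{lem:gaps}(1) at $B^0$. Two of the three functions $\lambda_x/\lambda_y$, $y\in\{1,2,3\}$, have independent differentials at $B^0$, because this is true of their quotients $\lambda_1/\lambda_2$ and $\lambda_1/\lambda_3$. Choose an analytic coordinate cube $Q\subset\VV$ around $B^0$ which has these two functions among its coordinates. Take $Q$ so small that $\ell_x$ has both signs on $\Lambda_B$ for all $B\in Q$. In particular $\Lambda_B$ is not a point, so $F_B$ is not constant on any cylinder.

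By Lemma \ref{lem:gaps}(2), some forward function, whose two sequences begin with $\iii|_{n_0}$ and $\jjj|_{n_0}$, takes both signs on $Q$. Join a point where it is positive to a point where it is negative by changing one coordinate at a time. After moving the two points slightly, the function is nonzero at all corners of this path, so it takes both signs on one of its edges. Choose $y\in\{1,2,3\}$ so that $\lambda_x/\lambda_y$ is a coordinate which is constant along this edge. If $u$ and $v$ are long enough prefixes of the two sequences, then $G_{ux^\infty,vy^\infty}$ also takes both signs on the edge. Lemma \ref{lem:sign} gives coordinates $(z,t)\in Z\times(-t_0,t_0)$ on an open subset of $Q$, with $Z$ a ball, such that
\[
G_{ux^\infty,vy^\infty}=t^q,\qquad q\text{ odd},
\]
and $\lambda_x/\lambda_y$ is one of the coordinates of $z$.

\emph{Step 2: two families of walls.} Let $\psi=B_u\circ\ell_x^{-1}$. For $\omega\in I^\infty$ we have $F(ux^n\omega)=\psi(e^{-n\lambda_x}\ell_x(F(\omega)))$, and there is a similar formula for $F(vy^m\omega)$. Therefore
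\[
G_{ux^n\omega,\,vy^\infty}=t^q+e^{-n\lambda_x}b_{n,\omega},\qquad
G_{ux^\infty,\,vy^m\omega}=t^q+e^{-m\lambda_y}b'_{m,\omega}.
\]
Here $b_{n,\omega}\to\psi'(0)\ell_x(F(\omega))$ as $n\to\infty$, and $b'_{m,\omega}$ tends to $\ell_y(F(\omega))$ times a nonvanishing function as $m\to\infty$. By Lemma \ref{lem:analytic} and the Cauchy estimates, the convergence is locally in $C^1$, uniformly in $\omega$. Recall that $\ell_x$ takes both signs on $\Lambda$, and that $\ell_y$ is not identically zero there. After shrinking $Z$ and $t_0$, we can thus choose cylinders $\Sigma,\Sigma'\subset I^\infty$ such that, for large $n$ and $m$, the functions $b_{n,\omega}$ with $\omega\in\Sigma$ and $b'_{m,\omega}$ with $\omega\in\Sigma'$ all have the same sign, are uniformly bounded away from zero, and are uniformly bounded in $C^1$.

For $\omega\in\Sigma$, the first displayed function has the sign of $t+(e^{-n\lambda_x}b_{n,\omega})^{1/q}$, in which the second term is exponentially small in $C^1$. It therefore has the sign of $t-\tau_\omega(z)$ for an analytic function $\tau_\omega$ on $Z$. Define $\tau'_\omega$ for $\omega\in\Sigma'$ in the same way. All these functions are exponentially small and have the same sign, and
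\begin{align*}
\log|\tau_\omega(z)|&=-n\lambda_x(z,0)/q+O(1),\\
\log|\tau'_\omega(z)|&=-m\lambda_y(z,0)/q+O(1).
\end{align*}
We call their graphs \emph{walls} of the first and second family. Choose $z_1,z_2\in Z$ at which $\lambda_x/\lambda_y$ has different values, and a rational number strictly between these values. Fix large $n,m$ with $m/n$ equal to this number. Then $\tau_\omega-\tau'_{\omega'}$ has opposite signs on fixed neighborhoods of $z_1$ and $z_2$, for all $\omega\in\Sigma$ and $\omega'\in\Sigma'$. The walls have two properties:
\begin{itemize}
\item[(W1)] A curve in a wall of the first family, running from near $z_1$ to near $z_2$, meets every wall of the second family.
\item[(W2)] Each family contains a wall which avoids any given countable set.
\end{itemize}
The first is the intermediate value theorem. For the second, note that the $\omega$ whose wall passes through a given $B$ lie in a single fiber of $F_B$. Such a fiber is closed and nowhere dense, and Baire's theorem applies.

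\emph{Step 3: some backward function takes both signs on some wall.} By Lemma \ref{lem:gaps}(2), it suffices to find a wall and a backward function which vanishes at a point of the wall outside $\NN$, but not on the whole wall.

Some vertical segment $\{z\}\times(-t_0,t_0)$ meets $\NN$ in a countable set. By (W2), some wall $W$ of the first family is then not contained in $\NN$. Take a point of $W\setminus\NN$. By the assumption on $\VV$, some backward function $G^*$ vanishes there. We are done unless $G^*$ vanishes on all of $W$, so suppose that it does. Since $W\setminus\NN$ is dense in $W$, there is an analytic curve $\gamma\subset W$ as in (W1) which meets $\NN$ in a countable set. There is also a vertical segment on which $G^*$ has only countably many zeros. By (W2), some wall $W'$ of the second family avoids both of these countable sets. Then $G^*$ is nonzero where $W'$ meets the vertical segment. By (W1), $W'$ meets $\gamma$, at a point outside $\NN$ where $G^*$ vanishes. This completes the step.

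\emph{Step 4: the relation.} We now have a wall $t=\tau(z)$, a forward function $G=G_{\iii',\jjj'}$ with the sign of $t''=t-\tau(z)$, and a backward function $G^*=G^*_{\kkk,\hhh}$ which takes both signs on the wall. The sequences $\iii',\jjj'$ begin with $\iii|_{n_0},\jjj|_{n_0}$. By Lemma \ref{lem:sign}, applied after a rotation of $Z$, there are local coordinates $(z',t')$ on the wall, with $z'$ in a ball, in which $G^*$ has the sign of $t'$.

The manifold $t'=t''=0$ has codimension two. If $Q$ was chosen small enough, the restriction of $(\lambda_1,\lambda_2,\lambda_3,\lambda_{12})$ to it has rank at least two. So the ratio of two of these four functions is not constant there. Taking suitable powers of the two words, we obtain words $w,w'$ such that $\lambda_w-\lambda_{w'}$ takes both signs on this manifold. Consider the box in which $z'$ runs over a segment between two points with opposite signs, $|t'|\le\eps'$, and $|t''|\le\eps''$. Choose first $\eps'$ and then $\eps''$ small. Then the three functions
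\begin{equation}\label{eq:three}
G,\qquad G^*,\qquad\lambda_w-\lambda_{w'}
\end{equation}
have strictly opposite signs on the two faces belonging to $t''$, $t'$ and $z'$, respectively.

Define
\[
U=i'_1\cdots i'_l\;w^N\;k_l\cdots k_1,\qquad U'=j'_1\cdots j'_l\;(w')^N\;h_l\cdots h_1.
\]
Let $c_{ij}$ be the entries of $B_U$, where the basis fixed for $F^*$ is used in the domain and the basis fixed for $F$ in the range. As $l\to\infty$, we have $\|B_U\|\to\infty$, and the major axes of $B_U$ and $(B_U)^*$ tend to $F(\iii')$ and $F^*(\kkk)$. This is uniform on the box and in $N$. By the singular value decomposition, $|c_{11}|$ is comparable to $\|B_U\|$ for large $l$, and
\[
c_{21}/c_{11}\to F(\iii'),\qquad c_{12}/c_{11}\to F^*(\kkk).
\]
For fixed $l$ we also have $\frac2N\log\|B_U\|\to\lambda_w$ uniformly as $N\to\infty$. The entries $c'_{ij}$ of $B_{U'}$ behave in the same way. Taking first $l$ and then $N$ large, we make the continuous functions
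\[
\frac{c_{21}}{c_{11}}-\frac{c'_{21}}{c'_{11}},\qquad
\frac{c_{12}}{c_{11}}-\frac{c'_{12}}{c'_{11}},\qquad
\frac2N\log\Bigl|\frac{c_{11}}{c'_{11}}\Bigr|
\]
so close to \eqref{eq:three} that they have the same signs on the corresponding faces. By the Poincar\'e--Miranda theorem they have a common zero in the box. Both matrices have determinant one, so $B_U=\pm B_{U'}$ at this zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Each of (S1)--(S3) says that certain bi-Lipschitz maps send a compact invariant set to disjoint subsets of itself. These maps are the $f_i$ on $\R^2$, the $f_i$ on $\R^2\times\RP$, and the $A_i^*$ on $\RP$. The compact sets vary continuously, as does $s$, so $\KK$ is open. Moreover, the images of a point of the compact set under two different compositions of length $n$ are at least $c^n$ apart, for some $c>0$. This distance is at most $C^n\|f_u-f_v\|$, where $u,v$ are the two words, reversed in the case of (S3). By Theorem \ref{thm:quotedsets}(2), the separated systems in $\ZZ$ without a common fixed point are therefore stable. Together with Theorem \ref{thm:main}(2), this shows that stable systems are dense in $\KK$.

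Let $\UU\subset\FF^+\setminus\overline\KK$ be a nonempty open set. We have $s<2$ on $\UU$, since a system with $s=2$ acquires $s>2$ when its matrices are slightly enlarged. Also $\kappa\ge3$, since $\kappa=2$ gives $s<1$, and then $\KK$ is dense by Lemma \ref{lem:small}. Fix the determinants and translations of some system in $\UU$, and let $\VV$ be the open set of $B\in SL_2(\R)^\kappa$ which, with these data, give a system in $\UU$. We need to verify the assumptions of Proposition \ref{prop:closing} for one such system.

Suppose first that all tuples in $\VV$ are dominated. Since (S3) fails on $\UU$, the map $F_B^*$ is never injective on $\VV$. Take $B^0\in\VV\setminus\NN$. Since (S2) fails, there are $\iii,\jjj$ with $i_1\ne j_1$, $\pi(\iii)=\pi(\jjj)$ and $F(\iii)=F(\jjj)$. Proposition \ref{prop:relation}, applied in smaller and smaller neighborhoods of $B^0$, gives the commuting products that are required.

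Suppose next that $\VV$ contains a tuple which is not dominated. By a theorem of Avila (see \cite{Yo} and \cite[\S1]{ABY}), every such tuple is a limit of tuples for which some product $B_w$ is elliptic, that is, $|\tr B_w|<2$. The trace of a nonempty word is a nonconstant analytic function on the connected manifold $SL_2(\R)^\kappa$. An arbitrarily small perturbation can therefore give an elliptic product finite order or infinite order, as we wish. Choose $B^0\in\VV$ with $B^0_w$ elliptic of infinite order. Since (S1) fails, there are $\iii,\jjj$ with $i_1\ne j_1$ and $\pi(\iii)=\pi(\jjj)$. The powers of $B^0_w$ are dense in a circle subgroup containing $-\id$. The function $g\mapsto\tr(B^0_{\iii|_n}g)$ is odd, so it vanishes somewhere on this circle. Hence $B^0_{u_n}$ is elliptic for some word $u_n=\iii|_nw^m$. After a perturbation of size at most $1/n$, a power of this matrix is the identity, which commutes with the product along $\jjj|_n$. Proposition \ref{prop:closing} applies again.
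\end{proof}

\section{Examples and remarks}\label{sec:examples}

The systems in the proof of Theorem \ref{thm:main}(1) have many maps. In the plane three are enough. This is the least possible number in $\FF$, since two maps give $s<1$.

\begin{example}\label{ex:three}
Identify $\R^2$ with $\C$, and let
\[
f_1(z)=0.48z-0.52,\qquad f_2(z)=0.45\,\mathrm iz,\qquad f_3(z)=0.48z+0.52.
\]
Here $s\approx1.46$. We claim that exceptional systems are dense in a neighborhood of this system in $\FF_{2,3}$. Nearby systems are not dominated, since $A_2$ has nonreal eigenvalues. By Theorem \ref{thm:plane}, it is enough to show that none of them is strongly separated. We use the method of traps of Calegari, Koch and Walker \cite{CKW}.

The rectangle $R=[-1,1]\times[-0.45,0.45]$ is mapped into itself by each $f_i$, so it contains $E$. The set $E$ contains the midpoints $\pm1$ and $\pm0.45\,\mathrm i$ of its sides. To four decimal places,
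\begin{align*}
f_{221}(R)&=[0.0081,0.2025]\times[-0.0437,0.0437],\\
f_{3112}(R)&=[0.1282,0.1730]\times[-0.0498,0.0498].
\end{align*}
The first rectangle sticks out of the second on the left and right, and the second sticks out of the first at the top and bottom. By symmetry, the same is true of $f_{223}(R)$ and $f_{1332}(R)$.

Now pass to a nearby system. Call a set $\eps$-connected if any two of its points are joined by a finite chain in the set with steps of length at most $\eps$. If $E$ is $\eps$-connected, then $f_u(E)$ is $(\eps/2)$-connected for every nonempty word $u$. Join the leftmost and rightmost points of $f_{221}(E)$ by such a chain, and likewise the lowest and highest points of $f_{3112}(E)$. The two polygonal lines lie in small neighborhoods of the two rectangles, so they cross. Hence $f_2(E)$ and $f_3(E)$ are within $\eps/2$ of each other, and so are $f_2(E)$ and $f_1(E)$. It follows that $E$ is $(\eps/2)$-connected. Starting with $\eps=\diam E$ and iterating, we find that $f_2(E)\cap f_3(E)\ne\emptyset$.

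Appending small orientation preserving maps shows that the planar conjecture fails for every $\kappa\ge3$.
\end{example}

\begin{example}
The conjecture also fails among positive matrices, which is the setting of \cite{KS}. Take the system of Lemma \ref{lem:overlap} with $d=2$, $D=\operatorname{diag}(1,\frac12)$, and $r$ so small that $s<2$. Since $4\sqrt2\,\eta<\frac13$, its linear parts map the cone $|x_2|\le x_1$ strictly into itself. The system is thus dominated, and its matrices become positive after a rotation of the coordinates.

For every nearby system, \eqref{eq:recurrent} gives sequences with $\pi(\iii)=\pi(\jjj)$ and $A_{\iii|_n}^{-1}A_{\jjj|_n}\in\Omega$ for all $n$. The latter forces $F(\iii)=F(\jjj)$, so (S1) and (S2) fail. If the net $\XX$ is fine enough, then for each $g$ with $\|g-\id\|\le2\eta$ there is also $B\in\XX$ with $\|Bg-\id\|<\eta$, and hence $\|(rDB)g(rD)^{-1}-\id\|<2\eta$. Iterating as in Lemma \ref{lem:overlap} and transposing, we see that (S3) fails near the system as well. By Theorem \ref{thm:plane}, exceptional systems are dense in a neighborhood of it.
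\end{example}

\begin{remark}
(1) The Minkowski dimension is continuous on systems of Kakeya type \cite{KS}. In the open sets found here, the Hausdorff and Minkowski dimensions are discontinuous at a dense set of systems. Indeed, $s$ is continuous, and every exceptional system in $\FF$ is a limit of systems to which Falconer's theorem applies.

(2) Theorem \ref{thm:main}(1), the density of exceptional systems in Theorem \ref{thm:plane}, and the two examples do not use Theorems \ref{thm:quotedsets} and \ref{thm:quotedmeasures}. In particular, the disproof of the conjecture is independent of the preprint \cite{LPZ}.

(3) Theorem \ref{thm:main}(2) and Theorem \ref{thm:plane} depend on the bound $\frac12$ through Lemma \ref{lem:trans}. Do they hold for arbitrary contractions? Our argument for $s>d$ also needs directions, and says nothing when $d=1$.

(4) Lemma \ref{lem:small} shows that stable systems are dense in $\FF_{d,\kappa}$ when $\kappa\le2^{d/2}$. By Example \ref{ex:three} this bound is sharp for $d=2$. Is it sharp for every $d$?

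(5) It would be interesting to have an analogue of Theorem \ref{thm:plane} for $d\ge3$. The lines $F$ and $F^*$ should be replaced by partial flags. The coincidence of two flags is then no longer a single equation, so the use of signs in \S\ref{sec:plane} needs a substitute.
\end{remark}

\end{document}
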